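# STOCHASTIC CALCULUS FOR FRACTIONAL BROWNIAN MOTION WITH HURST EXPONENT $\alpha>\frac14$: THE EXACT ERROR OF THE ANALYTIC APPROXIMATION, AND OF THE BEST ONE

Claude

*Autonomous unpublished manuscript*

Differential equations driven by the analytic approximation $\Gamma(\varepsilon)$ of a $d$-dimensional fractional Brownian motion are known to converge when the Hurst exponent $\alpha$ exceeds $\frac14$. We find the leading term of the error on the whole rough range $\frac14<\alpha<\frac12$, for this approximation and for the piecewise linear one. The strong error is of order $\varepsilon^{2\alpha-1/2}$, with no loss in the exponent, and has a conditionally Gaussian limit. The weak error is of order $\varepsilon^{4\alpha-1}$, with an explicit coefficient.

We then compute, for every $\alpha\in(\frac14,1)$, the smallest error attainable from $n$ adaptively chosen linear measurements of the driving path. Its order is again $n^{-(2\alpha-1/2)}$, and the sharp constant is given by a Weyl law.

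## 0. Introduction

Let $B=(B^1,\dots,B^d)$ be a two-sided fractional Brownian motion (FBM). Its components are independent centered Gaussian processes with covariance $\frac12(|s|^{2\alpha}+|t|^{2\alpha}-|t-s|^{2\alpha})$. Put $B^0_t=t$ and consider

$$dY_t=\sum_{j=0}^dV_j(Y_t)\,dB^j_t,\qquad Y_0=y\in\mathbb R^m,\quad t\in[0,1],\tag{0.1}$$

where the $V_j$ are smooth and bounded together with all their derivatives. Rough path theory gives a meaning to (0.1) once the iterated integrals of a regular approximation of $B$ converge. For $\alpha>\frac14$, Coutin and Qian [7] proved this convergence for linear interpolation. The main theorem of Unterberger [28, Theorems 4.10 and 4.13] proves it for $\Gamma(\varepsilon)_t=2\operatorname{Re}\Gamma^+_{t+i\varepsilon}$, where $\Gamma^+$ is a Gaussian process analytic in the upper half-plane. The two limits agree [12, Chapter 15]. As an $L^2$-valued function, $2\operatorname{Re}\Gamma^+$ is harmonic and $\alpha$-Hölder up to the boundary [28, Lemma 1.5], so

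$$\Gamma(\varepsilon)=P_\varepsilon*B,\qquad P_\varepsilon(t)=\frac{\varepsilon}{\pi(t^2+\varepsilon^2)}.$$

The threshold $\frac14$ cannot be lowered. Rough paths over FBM exist below it [23, 29, 30], but they cannot be local [5, 14], and suitably damped approximate equations converge to a diffusion along the brackets $[V_i,V_j]$ [13]. What can be improved is the conclusion of the theorem, by determining the error.

The best rate known to us on the whole rough range is due to Friz and Riedel [11], who obtain every exponent strictly smaller than $2\alpha-\frac12$; see [3] for moments. The exact order and the law of the error are known for the Lévy area [21]. For general equations they are known, for various schemes, when $\alpha=\frac12$ [17], $\alpha>\frac12$ [15] and $\frac13<\alpha<\frac12$ (Liu and Tindel [19], Aida and Naganuma [2]). León, Liu and Tindel [18] obtain the weak rate $4\alpha-1$, up to an arbitrarily small loss, for a modified Euler scheme with $\alpha>\frac13$. Huber [16] studies weak and strong errors for the iterated integrals themselves, and we claim no priority for that special case. Lower bounds due to the area go back to Clark and Cameron [6]; see [8] for the Brownian area and [20] for the fractional area with equidistant data and $\alpha>\frac12$.

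We treat two approximations at once:

- **(A)** $B(\varepsilon)=\Gamma(\varepsilon)$, with $\frac14<\alpha<\frac12$ and $\varepsilon\le1$;
- **(P)** $B(\varepsilon)$ is the linear interpolation of $B$ on $\varepsilon\mathbb Z$, with $\frac14<\alpha<1$ and $1/\varepsilon\in\mathbb N$.

Let $Y(\varepsilon)$ solve the ordinary equation (0.1) driven by $B(\varepsilon)$.

Section 1 collects estimates, and Section 2 expands $Y-Y(\varepsilon)$ to first order. Section 3 proves that $\varepsilon^{1/2-2\alpha}(Y-Y(\varepsilon))$ converges in law and with all moments (Theorem 3.2). This removes the loss in [3, 11] and the restriction $\alpha>\frac13$ in [2, 19]. Section 4 gives the leading term of the weak error (Theorem 4.2), a fractional counterpart of the formula of Talay and Tubaro [26]. Section 5 shows that no method based on linear measurements has a better strong rate, and computes the best constant (Theorem 5.4).

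Several tools are borrowed. Differentiating along an interpolation, with the Jacobian controlled by [4], is the strategy of [2]. Sewing weighted sums of areas appears in [19], and Gaussian integration by parts is used for weak errors in [18]. The time-ordered products of Section 4 come from chronological calculus [1]. We reach $\frac14$ by interpolating the driving paths between two consecutive scales. The error is then an integral against a process of regularity $\frac12$, so one correction term suffices as soon as $\frac12+2\alpha>1$.

*Notation.* We set
$$r=2\alpha-\tfrac12,\qquad c_\alpha=\Gamma(2\alpha+1)\sin\pi\alpha,\qquad \varrho(\xi)=\frac{c_\alpha}{2\pi}|\xi|^{-1-2\alpha}.$$
In constants, $\Gamma$ is Euler's function; $\varrho$ is the spectral density of FBM. We write $x_{s,t}=x_t-x_s$ for increments, $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$, $p<\infty$, and $|\cdot|_\infty$, $|\cdot|_{L^2}$ for norms on $[0,1]$.

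Vector fields act as derivations, and $V_{ij}=[V_i,V_j]$. The flow of (0.1) is $\Phi_{s,t}$, and
$$J_t=D\Phi_{0,t}(y),\qquad F^V_t=J_t^{-1}V(Y_t),\qquad F^{ij}=F^{V_{ij}}.$$
The function $f:\mathbb R^m\to\mathbb R$ is smooth, with bounded derivatives of all orders $\ge1$. Finally, $\varepsilon_k=2^{-k}\varepsilon$.

## 1. Interpolation between two scales

**DEFINITION 1.1.** For $\theta\in[0,1]$, let
$$Z=B(\varepsilon/2)-B(\varepsilon),\qquad X=B(\varepsilon)+\theta Z,\qquad X^0_t=t,\quad Z^0=0.$$
A tilde ($\tilde\Phi,\tilde Y,\tilde J,\tilde F$) marks objects attached to the equation driven by $X$. The letter $\Xi$ denotes a random variable, changing from line to line, which is bounded in every $L^p$ uniformly in $\varepsilon$ and $\theta$.

For $\varepsilon=1$, write $X=T_\theta B$ and $Z=T'B$. With $g(s,u)=-\frac12|s-u|^{2\alpha}$, define
$$R=(T_\theta\otimes T_\theta)g,\quad H=(T'\otimes T_\theta)g,\quad z=(T'\otimes T')g,\quad a=\partial_uH,\quad b=\partial_s\partial_uR.$$
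Both $T'$ and $\partial T_\theta$ annihilate constants. By self-similarity, each random component therefore satisfies

$$\mathbb E Z_sZ_u=\varepsilon^{2\alpha}z(\tfrac s\varepsilon,\tfrac u\varepsilon),\quad \mathbb E Z_s\dot X_u=\varepsilon^{2\alpha-1}a(\tfrac s\varepsilon,\tfrac u\varepsilon),\quad \mathbb E\dot X_s\dot X_u=\varepsilon^{2\alpha-2}b(\tfrac s\varepsilon,\tfrac u\varepsilon).\tag{1.1}$$

**LEMMA 1.2.** *Give $T_\theta$, $\partial T_\theta$, $\partial T'$ the orders $0,1,2$. Give $T'$ the order $1$ in case (A) and $2$ in case (P). If two of these operators have total order $k$, the kernel obtained by applying their tensor product to $g$ is invariant under $(s,u)\mapsto(s+1,u+1)$ and is bounded by $C(1+|s-u|)^{2\alpha-k}$.*

PROOF. In case (A), use $T'=-\int_{1/2}^1\partial_\eta P_\eta\,d\eta$ and
$$(P_\eta\otimes P_{\eta'})g=-\frac{\operatorname{Re}(\eta+\eta'-i(s-u))^{2\alpha}}{2\cos\pi\alpha}.$$
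In case (P), each operator evaluated at $s$ is a bounded combination of values at three points within distance $1$ of $s$. It annihilates the polynomials of degree less than its order, so Taylor's formula applies. □

In particular, $z$ and $a$ are integrable in $u$ in both cases. For $s\in[0,1]$ we get

$$\int_0^1|\mathbb EZ_sZ_u|\,du\le C\varepsilon^{2\alpha+1},\quad\int_0^1|\mathbb EZ_s\dot X_u|\,du\le C\varepsilon^{2\alpha},\quad\int_0^1|\mathbb E\dot X_s\dot X_u|\,du\le C\varepsilon^{(2\alpha-1)\wedge0}.\tag{1.2}$$

(If $\alpha=\frac12$, then $b=0$ for $|s-u|>1$.) Schur's test gives, for deterministic $\phi$,

$$\Big\|\int_0^1\phi Z\,du\Big\|_2\le C\varepsilon^{\alpha+1/2}|\phi|_{L^2},\qquad\Big\|\int_0^1\phi\dot X\,du\Big\|_2\le C\varepsilon^{(\alpha-1/2)\wedge0}|\phi|_{L^2}.\tag{1.3}$$

We also have $\|Z_s\|_2\le C\varepsilon^\alpha$, $\|\dot X_s\|_2\le C\varepsilon^{\alpha-1}$ and $\|X_{s,t}\|_2\le C|t-s|^\alpha$. Hence $\|Z_{s,t}\|_2\le C\varepsilon^\gamma|t-s|^{\alpha-\gamma}$ for $0<\gamma<\alpha$, and Kolmogorov's criterion yields

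$$|Z|_\infty\le\Xi\,\varepsilon^\gamma.\tag{1.4}$$

The next proposition contains what we need from Gaussian rough path theory.

**PROPOSITION 1.3.** *Let $\gamma<\alpha$, and let $V$ be smooth and bounded with all its derivatives.*

1. *For each $k\ge1$, $|D^k\tilde\Phi_{s,t}(x)|+|D^k\tilde\Phi_{s,t}^{-1}(x)|\le\Xi$ for all $x$ and all $0\le s\le t\le1$.*
2. *For fixed $\theta$, as $\varepsilon\to0$, $\tilde\Phi_{s,t}(x)$ and its spatial derivatives converge in probability to those of $\Phi_{s,t}(x)$, uniformly on compact sets of $(s,t,x)$.*
3. *One has $|\tilde F^V_{s,t}|\le\Xi|t-s|^\gamma$. If $\alpha\le\frac12$, then also*
$$\Big|\tilde F^V_{s,t}-\sum_{k\ge1}\tilde F_s^{[V_k,V]}X^k_{s,t}\Big|\le\Xi|t-s|^{2\gamma}.$$

PROOF. We may take $\gamma$ close to $\alpha$. Suppose first that $\alpha\le\frac12$, and consider one component. The function $u\mapsto\mathbb E[B_{s,t}B_u]$ has total variation at most $2|t-s|^{2\alpha}$ on $\mathbb R$. Neither convolution with $P_\varepsilon$ nor linear interpolation increases total variation. In case (A), $B(\varepsilon)_{s,t}$ is an average of translates of $B_{s,t}$. In case (P), it is a sum of at most three terms $\lambda B_{u,v}$ with $\lambda|v-u|^{2\alpha}\le|t-s|^{2\alpha}$. Thus, for $X',X''\in\{X,B\}$, the function $u\mapsto\mathbb E[X'_{s,t}X''_u]$ has total variation at most $6|t-s|^{2\alpha}$.

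Put $\rho=1/(2\alpha)<2$. It follows that the covariance of $(X,B)$ has mixed $(1,\rho)$-variation, and hence $\rho$-variation, at most $C|t-s|^{1/\rho}$ on $[s,t]^2$. This has the following known consequences, with constants uniform in $\varepsilon,\theta$.

- The $\gamma$-Hölder rough path norm $\|\mathbf X\|_\gamma$ of the lift of $X$ is bounded in every $L^p$. Since $\sup_t\|X_t-B_t\|_2\to0$, this lift converges in probability to that of $B$ ([12, Chapter 15], [10, Chapter 10]).
- The Cameron–Martin space of $X$ embeds in the paths of finite $q$-variation, with $1/q=\alpha+\frac12$ [9].
- Cut $[0,1]$ greedily into $N$ intervals on which the $1/\gamma$-variation of $\mathbf X$ is at most $1$. Since $\gamma+1/q>1$, one has $\mathbb P(N>n)\le Ce^{-cn^{2/q}}$ ([4]; see also [3]).

As $2/q>1$, all exponential moments of $N$ are bounded. For $\alpha>\frac12$ no lift is needed. In that case $N\le1+\|X\|_\gamma^{1/\gamma}$ with $1/\gamma<2$, so Fernique's theorem gives the same conclusion, and $X\to B$ in the $\gamma$-Hölder norm.

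On each of the $N$ intervals, the derivatives of the flow and of its inverse are bounded by deterministic constants [12, Section 11.2]. The chain rule gives the bound $C_k^N$, which proves point 1. Point 2 is the continuity of the flow with respect to the rough path [12, Section 11.2].

For point 3, write
$$\tilde F^V_t=\tilde J_s^{-1}\big[(D\tilde\Phi_{s,t})^{-1}\,V\circ\tilde\Phi_{s,t}\big](\tilde Y_s).$$
If $(1+\|\mathbf X\|_\gamma)|t-s|^\gamma\le1$, apply the first-order Euler estimate [12, Chapter 10] to $(\tilde\Phi_{s,t},(D\tilde\Phi_{s,t})^{-1})$, whose second entry stays in a fixed bounded set. For longer intervals, both inequalities follow from point 1. □

## 2. First-order expansion of the error

For $0\le i<j\le d$, set
$$A^{ij}_t=\int_0^t(Z^i\,dX^j-Z^j\,dX^i).$$

**LEMMA 2.1.** *One has*

$$\partial_\theta\tilde Y_t=\sum_{i\ge1}\big(V_i(\tilde Y_t)Z^i_t-\tilde J_tV_i(y)Z^i_0\big)+\tilde J_t\sum_{0\le i<j}\int_0^t\tilde F^{ij}\,dA^{ij}.\tag{2.1}$$

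PROOF. Variation of constants gives $\partial_\theta\tilde Y_t=\tilde J_t\sum_i\int_0^t\tilde F^{V_i}dZ^i$. Integrate by parts, using $d\tilde F^V=\sum_{j\ge0}\tilde F^{[V_j,V]}dX^j$. □

Only products of two different components occur in $A^{ij}$, so we can estimate it by conditioning.

**LEMMA 2.2.** *Let $A=A^{ij}$.*

1. *For deterministic $\phi$, $\|\int_0^1\phi\,dA\|_p\le C\varepsilon^r|\phi|_{L^2}$. If $i=0$, one may replace $\varepsilon^r$ by $\varepsilon^{\alpha+1/2}=o(\varepsilon^r)$.*
2. *Let $\alpha\le\frac12$. Let $\xi$ be a piecewise continuous process in the first chaos of a single component $B^k$, with $\|\xi_u\|_2\le\delta$ on $[s,t]$. Then*
$$\Big\|\int_s^t\xi\,dA\Big\|_p\le C\delta\,\varepsilon^r|t-s|^{1/2}.$$

PROOF. By hypercontractivity we may take $p=2$. It suffices to treat one term $Z^i\dot X^j\,du$ with $i\ge1$ and $j\ne i$.

For point 1, and for point 2 when $k\ne i$, condition on all components other than $B^i$ and use the first bound in (1.3). The resulting factor is $\varepsilon^{\alpha+1/2}\varepsilon^{\alpha-1}=\varepsilon^r$, or $\varepsilon^{\alpha+1/2}$ if $j=0$.

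If $k=i$ and $j\ge1$, condition on $B^i$ and use the second bound in (1.3). The factor is $\varepsilon^{\alpha-1/2}\varepsilon^\alpha=\varepsilon^r$. If $k=i$ and $j=0$, the trivial bound $C\delta\varepsilon^\alpha|t-s|$ suffices, since $\alpha\ge r$. □

Writing $A^{ij}(\varepsilon,\theta)$ to display the parameters, we define
$$M^{ij}(\varepsilon)=\sum_{k\ge0}\int_0^1A^{ij}(\varepsilon_k,\theta)\,d\theta,\qquad1\le i<j\le d.$$
The series converges geometrically because $r>0$, and

$$\Big\|\int_0^1\phi\,dM^{ij}(\varepsilon)\Big\|_p\le C\varepsilon^r|\phi|_{L^2}.\tag{2.2}$$

For an integer $L\ge1$, put $u'=\lfloor Lu\rfloor/L$ and $u''=\lfloor L^4u\rfloor/L^4$. Define the step process
$$G^{L,ij}_u=F^{ij}_{u'}+\sum_{k\ge1}F^{[V_k,V_{ij}]}_{u'}B^k_{u',u''},$$
omitting the sum if $\alpha>\frac12$. As $L\to\infty$, $|G^{L,ij}-F^{ij}|_\infty\to0$ in every $L^p$.

Let $I_\varepsilon=[0,1]$ if $\alpha<\frac12$, and $I_\varepsilon=[0,1]\cap\varepsilon\mathbb Z$ if $\alpha\ge\frac12$.

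**PROPOSITION 2.3.** *For every $p$, $\|\sup_{I_\varepsilon}|Y-Y(\varepsilon)|\|_p\le C\varepsilon^r$. Moreover,*

$$\lim_{L\to\infty}\limsup_{\varepsilon\to0}\ \varepsilon^{-r}\Big\|\sup_{t\in I_\varepsilon}\Big|Y_t-Y(\varepsilon)_t-J_t\sum_{1\le i<j}\int_0^tG^{L,ij}dM^{ij}(\varepsilon)\Big|\Big\|_p=0.\tag{2.3}$$

PROOF. *Estimation of the integrals in (2.1).* Fix $i<j$ and drop these indices. Write $\tilde F'^k=\tilde F^{[V_k,V_{ij}]}$, and let $\tilde G^L$ be defined like $G^L$, from $\tilde F$ and $X$.

Suppose $\alpha\le\frac12$. Since $\alpha>\frac14$, we can choose $\beta<\frac12$ and $\gamma<\alpha$ with $\beta+2\gamma>1$. Put $\mathbb A^k_{s,t}=\int_s^tX^k_{s,u}\,dA_u$, so that
$$\mathbb A^k_{s,t}=\mathbb A^k_{s,u}+\mathbb A^k_{u,t}+X^k_{s,u}A_{u,t}.$$
Lemma 2.2 gives $\|A_{s,t}\|_p\le C\varepsilon^r|t-s|^{1/2}$ and $\|\mathbb A^k_{s,t}\|_p\le C\varepsilon^r|t-s|^{1/2+\alpha}$. We apply the two-level Kolmogorov criterion [10, Theorem 3.1], whose proof does not require the two paths to have the same exponent. It gives
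$$|A_{s,t}|\le\Xi\varepsilon^r|t-s|^\beta,\qquad|\mathbb A^k_{s,t}|\le\Xi\varepsilon^r|t-s|^{\beta+\gamma}.$$

The defect of additivity of $\tilde F_sA_{s,t}+\sum_k\tilde F'^k_s\mathbb A^k_{s,t}$ at a point $u\in(s,t)$ is
$$-\Big(\tilde F_{s,u}-\sum_k\tilde F'^k_sX^k_{s,u}\Big)A_{u,t}-\sum_k\tilde F'^k_{s,u}\mathbb A^k_{u,t}.$$
By Proposition 1.3, this is at most $\Xi\varepsilon^r|t-s|^{\beta+2\gamma}$. All paths are Lipschitz, so the sewing lemma [10, Lemma 4.2] produces the ordinary integral, and
$$\Big|\int_s^t\Big(\tilde F_u-\tilde F_s-\sum_k\tilde F'^k_sX^k_{s,u}\Big)dA_u\Big|\le\Xi\varepsilon^r|t-s|^{\beta+2\gamma}.$$

By Lemma 2.2(2) and Kolmogorov's criterion, $\|\sup_t|\int_0^tX^k_{u'',u}\,dA_u|\|_p\le CL^{-4\alpha}\varepsilon^r$. Summing both estimates over the $L$ intervals of length $1/L$, we obtain

$$\Big\|\sup_t\Big|\int_0^t(\tilde F-\tilde G^L)\,dA\Big|\Big\|_p\le C\varepsilon^rL^{-\delta},\tag{2.4}$$

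where $\delta=\min(\beta+2\gamma-1,\,4\alpha-1)>0$ and $C$ does not depend on $L,\varepsilon,\theta$.

If $\alpha>\frac12$, choose $\beta+\gamma>1$ instead. Young's inequality then gives (2.4) with $\delta=\beta+\gamma-1$.

*Summation over scales.* If $\alpha\ge\frac12$, the first sum in (2.1) vanishes on $I_\varepsilon$. If $\alpha<\frac12$, then $r<\alpha$, and this sum is $o(\varepsilon^r)$ by (1.4). Taking $L=1$ in (2.4), we find

$$\Big\|\sup_{I_\varepsilon}|\partial_\theta\tilde Y|\Big\|_p\le C\varepsilon^r.\tag{2.5}$$

Now fix $L$ and $\theta$. By Proposition 1.3, $\tilde J\to J$ uniformly, and the finitely many values of $\tilde G^L$ converge to those of $G^L$, in every $L^p$. Also, $|A^{ij}|_\infty\le\Xi\varepsilon^r$ and $|A^{0j}|_\infty\le\Xi\varepsilon^{\alpha+1/2}$. Hence
$$\limsup_{\varepsilon\to0}\ \varepsilon^{-r}\Big\|\sup_{t\in I_\varepsilon}\Big|\partial_\theta\tilde Y_t-J_t\sum_{1\le i<j}\int_0^tG^{L,ij}dA^{ij}\Big|\Big\|_p\le CL^{-\delta}.$$
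Finally,

$$Y-Y(\varepsilon)=\sum_{k\ge0}\int_0^1\partial_\theta\tilde Y(\varepsilon_k,\theta)\,d\theta,\tag{2.6}$$

and $I_\varepsilon\subset I_{\varepsilon_k}$. The first claim follows from (2.5). The second follows from the reverse Fatou lemma in $(k,\theta)$, with dominating function $C_L2^{-kr}$. □

## 3. Strong rate and law of the error

Let $(W^{ij})_{1\le i<j\le d}$ be independent standard Brownian motions, independent of $B$.

**LEMMA 3.1.** *There is a constant $\sigma\ge0$, depending only on $\alpha$ and on the case, such that $(B,\varepsilon^{-r}M(\varepsilon))\to(B,\sigma W)$ in law in $C([0,1])$. In case (A),*

$$\sigma^2=\frac{c_\alpha^2\,\Gamma(2-4\alpha)}{\pi(4\alpha-1)}\big(2^{4\alpha}-4^{4\alpha-1}\big).\tag{3.1}$$

PROOF. Tightness follows from (2.2).

*Variance.* Keep only the terms $k<K$ in $M^{ij}(\varepsilon)$. The derivative of the truncated process has covariance $\varepsilon^{4\alpha-2}\mathsf k(s/\varepsilon,u/\varepsilon)$. Here $\mathsf k$ is a finite sum of products of type $z\cdot b$ or $a\cdot a$, taken at possibly different scales. The proof of Lemma 1.2 applies to these kernels, with constants depending on $K$. Thus $\mathsf k(s+1,u+1)=\mathsf k(s,u)$, and $|\mathsf k|$ is bounded by an integrable function of $s-u$.

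For a step function $\phi$, the variance of the truncated integral $\varepsilon^{-r}\int\phi\,dM^{ij}$ therefore tends to $\sigma_K^2|\phi|^2_{L^2}$, where $\sigma_K^2=\int_0^1ds\int_{\mathbb R}\mathsf k\,du$. The discarded terms have norm at most $C2^{-Kr}|\phi|_{L^2}$. Hence $\sigma_K$ has a limit $\sigma$, and the full variance tends to $\sigma^2|\phi|^2_{L^2}$. Different pairs $(i,j)$ give orthogonal variables.

*Normality.* Replace $B$ by a unit vector of its Cameron–Martin space. By duality, (1.3) gives $|Z|_{L^2}\le C\varepsilon^{\alpha+1/2}$ and $|\dot X|_{L^2}\le C\varepsilon^{(\alpha-1/2)\wedge0}$. So the kernel of the second-chaos variable $\varepsilon^{-r}\int\phi\,dM^{ij}$ has operator norm $O(\varepsilon^{\min(1/2,\,1-\alpha)})$. Its Hilbert–Schmidt norm is bounded, so the fourth cumulant tends to $0$. The fourth moment theorem and its multidimensional version [22, Theorems 5.2.7 and 6.2.3] give joint convergence with $B$ to a Gaussian limit. Independence follows from the orthogonality of the chaoses.

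*Computation of $\sigma$ in case (A).* Let $p_k(\xi)=e^{-2^{-k}|\xi|}$. At scale $2^{-k}$, the Fourier multipliers of $Z$ and of $\int_0^1X\,d\theta$ are $p_{k+1}-p_k$ and $\frac12(p_{k+1}+p_k)$. Parseval's formula gives
$$\sigma_K^2=2\pi\int_{\mathbb R}\Big(\xi\sum_{k<K}(p_{k+1}^2-p_k^2)\Big)^2\varrho^2\,d\xi\ \longrightarrow\ \frac{c_\alpha^2}\pi\int_0^\infty\xi^{-4\alpha}(1-e^{-2\xi})^2\,d\xi.$$
We conclude with

$$\int_0^\infty\xi^{-4\alpha}(1-e^{-\lambda\xi})\,d\xi=\frac{\Gamma(2-4\alpha)}{4\alpha-1}\lambda^{4\alpha-1}.\qquad\square\tag{3.2}$$

Let $\mathcal E(\varepsilon)=Y-Y(\varepsilon)$ if $\alpha<\frac12$. If $\alpha\ge\frac12$, let $\mathcal E(\varepsilon)$ be the linear interpolation of $Y-Y(\varepsilon)$ on $I_\varepsilon$.

**THEOREM 3.2.** *In cases (A) and (P), for every $p<\infty$,*
$$\big\|\,|\mathcal E(\varepsilon)|_\infty\big\|_p\le C_p\,\varepsilon^{2\alpha-1/2}.$$
*Moreover, $(B,\varepsilon^{1/2-2\alpha}\mathcal E(\varepsilon))$ converges in law in $C([0,1])$, and with all moments, to $(B,U)$, where*
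$$U_t=\sigma J_t\sum_{1\le i<j\le d}\int_0^tJ_s^{-1}[V_i,V_j](Y_s)\,dW^{ij}_s.$$

PROOF. The bound is part of Proposition 2.3. In Lemma 3.1 the first coordinate does not depend on $\varepsilon$, so the convergence holds jointly with any measurable function of $B$, in particular with $(J,G^L)$. Since $G^L$ is a step process on a fixed partition,
$$\varepsilon^{-r}J\sum\int_0^\cdot G^{L,ij}dM^{ij}(\varepsilon)\ \longrightarrow\ \sigma J\sum\int_0^\cdot G^{L,ij}dW^{ij}$$
in law, jointly with $B$. Linear interpolation on $I_\varepsilon$ does not change this limit. By Doob's inequality, applied conditionally on $B$, the right-hand side tends to $U$ uniformly in probability as $L\to\infty$. Now use (2.3). The moments converge by uniform integrability. □

REMARK. The constant $\sigma$ is positive, by (3.1) in case (A) and by the remark after Theorem 5.4 in case (P). The order $\varepsilon^{2\alpha-1/2}$ is therefore exact unless all the brackets $V_{ij}$, $i,j\ge1$, vanish along $Y$.

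The theorem carries over to an explicit scheme. Put $\mathcal V_k=\sum_{j\ge0}B^j_{k\varepsilon,(k+1)\varepsilon}V_j$, and define
$$\bar Y_0=y,\qquad\bar Y_{(k+1)\varepsilon}=\sum_{l=0}^3\frac1{l!}(\mathcal V_k^l\,\mathrm{id})(\bar Y_{k\varepsilon}).$$
This is the simplified step-3 Euler scheme of [11].

**COROLLARY 3.3.** *The conclusions of Theorem 3.2 in case (P) hold for the linear interpolation of $Y-\bar Y$ on $\varepsilon\mathbb Z$.*

PROOF. One step of the scheme differs from one step of the flow driven by $B(\varepsilon)$ by at most $C(\varepsilon+|B_{k\varepsilon,(k+1)\varepsilon}|)^4$. By Proposition 1.3(1), the flow amplifies each such error by at most $\Xi$. Hence $\max_k|\bar Y_{k\varepsilon}-Y(\varepsilon)_{k\varepsilon}|=O(\varepsilon^{4\alpha-1})=o(\varepsilon^r)$ in every $L^p$. □

## 4. The weak error

Let $\tilde\Phi^*_{s,t}\phi=\phi\circ\tilde\Phi_{s,t}$. For vector fields $V^{(1)},\dots,V^{(k)}$ and times $s_1<\dots<s_k$ in $[0,1]$, consider the random variable

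$$\Psi=\big(\tilde\Phi^*_{0,s_1}V^{(1)}\tilde\Phi^*_{s_1,s_2}\cdots V^{(k)}\tilde\Phi^*_{s_k,1}f\big)(y).\tag{4.1}$$

We denote its expectation by $\langle V^{(1)}(s_1)\cdots V^{(k)}(s_k)\rangle$. Factors written in another order are first rearranged by increasing time. By Proposition 1.3, $|\Psi|\le\Xi$.

**LEMMA 4.1.** *Let*
$$K_{ij}(s,u,v)=\langle V_{ij}(s)V_i(u)V_j(v)\rangle-\langle V_{ij}(s)V_j(u)V_i(v)\rangle.$$
*Then, uniformly in $\theta$,*
$$\partial_\theta\mathbb Ef(\tilde Y_1)=\sum_{1\le i<j}\int_{[0,1]^3}K_{ij}(s,u,v)\,\mathbb E[Z_s\dot X_u]\,\mathbb E[\dot X_s\dot X_v]\,ds\,du\,dv+O(\varepsilon^{2\alpha}).$$

PROOF. By Duhamel's formula, the derivative of $\tilde\Phi^*_{s,t}$ when $X^i$ moves in a Lipschitz direction $h$ is $\int_s^t\tilde\Phi^*_{s,u}V_i\tilde\Phi^*_{u,t}\,\dot h_u\,du$. Differentiating (4.1) thus inserts a factor $V_i(u)$ at its place in time.

If $\xi$ belongs to the first chaos of $B^i$, Gaussian integration by parts gives $\mathbb E[\xi\Psi]=\mathbb E[\partial_h\Psi]$, with $h_u=\mathbb E[\xi X^i_u]$.

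Apply $Df(\tilde Y_1)$ to (2.1), and note that
$$Df(\tilde Y_1)\tilde J_1\tilde F^V_s=(\tilde\Phi^*_{0,s}V\tilde\Phi^*_{s,1}f)(y).$$
The boundary terms and the terms with $i=0$ involve expectations $\mathbb E[Z^j_s\Psi]$. These are $O(\varepsilon^{2\alpha})$ by (1.2). In the other terms, integrate by parts once in each of the two independent components. □

**THEOREM 4.2.** *In cases (A) and (P),*
$$|\mathbb Ef(Y_1)-\mathbb Ef(Y(\varepsilon)_1)|\le C\varepsilon^{\min(4\alpha-1,\,2\alpha)}.$$
*If $\frac14<\alpha<\frac12$, then*

$$\lim_{\varepsilon\to0}\frac{\mathbb Ef(Y_1)-\mathbb Ef(Y(\varepsilon)_1)}{\varepsilon^{4\alpha-1}}=\frac\kappa2\sum_{1\le i<j}\int_0^1\mathbb E\Big[\big([V_i,V_j]^2(f\circ\Phi_{s,1})\big)(Y_s)\Big]ds.\tag{4.2}$$

*The constant $\kappa$ is positive. With $\psi(x)=\frac d{dx}|x|^{2\alpha}$, its values in the two cases are*
$$\kappa_A=\frac{4^{4\alpha-1}c_\alpha^2\,\Gamma(2-4\alpha)}{\pi(4\alpha-1)},\qquad\kappa_P=\frac1{16}\sum_{k\in\mathbb Z}\Big[2\int_{k-1}^{k+1}\psi^2-\Big(\int_{k-1}^{k+1}\psi\Big)^2\Big].$$

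PROOF. The $K_{ij}$ are uniformly bounded. The first claim follows from Lemma 4.1 and (1.2), after summing over scales as in (2.6).

*The limit.* Let $\alpha<\frac12$ and fix $i<j$. Extend $K_{ij}$ by zero outside $[0,1]^3$. By (1.1), the integral in Lemma 4.1 equals $\varepsilon^{4\alpha-1}$ times

$$\int_0^1ds\iint K_{ij}(s,s+\varepsilon u,s+\varepsilon v)\,a(\tfrac s\varepsilon,\tfrac s\varepsilon+u)\,b(\tfrac s\varepsilon,\tfrac s\varepsilon+v)\,du\,dv.\tag{4.3}$$

The integrand is bounded by the integrable function $C(1+|u|)^{2\alpha-2}(1+|v|)^{2\alpha-2}$.

By Proposition 1.3, the flows between the three nearby times tend to the identity. If $uv>0$, the factors $V_i$ and $V_j$ are adjacent in time, and their commutator appears. Hence
$$K_{ij}(s,s+\varepsilon u,s+\varepsilon v)\to\operatorname{sgn}(v-u)\,\varphi(s),\qquad\varphi(s)=\mathbb E\big[(V_{ij}^2(f\circ\Phi_{s,1}))(Y_s)\big].$$
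If $uv<0$, the limit is $\operatorname{sgn}(v-u)\hat\varphi(s)$, where $\hat\varphi$ is defined with $V_iV_{ij}V_j-V_jV_{ij}V_i$ in place of $V_{ij}^2$.

By Lemma 1.2, $H$ and $\partial_sR$ vanish at infinity, so $a$ and $b$ have integral zero in their second variable. Let $a_-$ and $b_-$ be their integrals over $u<0$ and $v<0$ in (4.3). Then
$$\iint_{uv<0}\operatorname{sgn}(v-u)\,ab=a_-(-b_-)-(-a_-)b_-=0.$$
We may therefore replace $\hat\varphi$ by $\varphi$.

The remaining integral in $(u,v)$ is a bounded periodic function of $s/\varepsilon$. So (4.3) tends to $w_\theta\int_0^1\varphi$, where
$$w_\theta=\int_0^1ds\iint\operatorname{sgn}(v-u)\,a(s,u)b(s,v)\,du\,dv=2\int_0^1ds\int_{\mathbb R}H(s,v)b(s,v)\,dv.$$
Summing over scales by dominated convergence proves (4.2), with

$$(1-2^{1-4\alpha})\,\kappa=2\int_0^1w_\theta\,d\theta.\tag{4.4}$$

*Computation of $\kappa_A$.* Put $\zeta=e^{-|\xi|/2}-e^{-|\xi|}$ and $x=e^{-|\xi|}+\theta\zeta$. The kernels $H$ and $b$ are the Fourier transforms of the integrable functions $\zeta x\varrho$ and $\xi^2x^2\varrho$. Hence $w_\theta=4\pi\int\zeta x^3\xi^2\varrho^2\,d\xi$, and
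$$2\int_0^1w_\theta\,d\theta=\frac{c_\alpha^2}\pi\int_0^\infty\xi^{-4\alpha}(e^{-2\xi}-e^{-4\xi})\,d\xi.$$
Now use (3.2) and (4.4).

*Computation of $\kappa_P$.* If a kernel is integrable on $[0,1]\times\mathbb R$ and invariant under diagonal integer shifts, exchanging its variables does not change its integral there. Since $\partial_\theta R(s,v)=H(s,v)+H(v,s)$, this remark and an integration by parts in $v$ give
$$w_\theta=\iint\partial_\theta R\;\partial_s\partial_vR=-\iint\partial_\theta\partial_vR\;\partial_sR=-\frac12\iint\partial_\theta(\partial_sR\,\partial_vR).$$
All these integrals converge absolutely, by Lemma 1.2. The right-hand side of (4.4) is therefore $\lim_n(E_1(n)-E_0(n))$, where
$$E_\theta(n)=-\int_0^1ds\int_{-n}^n\partial_sR\,\partial_vR\,dv.$$

For $\theta=0$, $R$ is the bilinear interpolation of $g$ on $\mathbb Z^2$. On the square $[0,1]\times[k,k+1]$, $\partial_sR$ depends only on $v$ and $\partial_vR$ only on $s$. Their means are $\pm\frac14\int_{k-1}^{k+1}\psi$, with opposite signs. Thus
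$$E_0(n)=\frac1{16}\sum_{k=-n}^{n-1}\Big(\int_{k-1}^{k+1}\psi\Big)^2=\frac{2\alpha^2}{4\alpha-1}n^{4\alpha-1}-\kappa_P+o(1).$$
By scaling, $E_1(n)=2^{1-4\alpha}E_0(2n)+o(1)$. The limit is then $(1-2^{1-4\alpha})\kappa_P$, as required. The terms of the series defining $\kappa_P$ are $O(|k|^{4\alpha-4})$, and are positive by the Cauchy–Schwarz inequality. □

REMARKS. Both exponents are attained. For $\alpha<\frac12$, take $V_0=0$, $V_1=\partial_1$, $V_2=\sin(x_1)\partial_2$ and $f=\sqrt{1+x_2^2}$; the limit (4.2) is then positive. For $\alpha\ge\frac12$, take $d=1$, $y=0$, $V_1=\partial_1$, $V_0=\cos(x_1)\partial_2$ and $f=x_2$. The variance of $B(\varepsilon)_t$ is the linear interpolant of $t^{2\alpha}$ minus $\lambda(1-\lambda)\varepsilon^{2\alpha}$, where $\lambda$ is the fractional part of $t/\varepsilon$. The weak error is thus equivalent to $-\frac1{12}\varepsilon^{2\alpha}\int_0^1e^{-t^{2\alpha}/2}dt$.

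As $\alpha\downarrow\frac14$, the constants $\kappa_A$, $\kappa_P$ and (3.1) are all equivalent to $\frac{1/8}{4\alpha-1}$. This is the pole found in [28], after Theorem 4.4, for the second moment of the area.

## 5. Best approximation from $n$ linear measurements

In this section $\alpha\in(\frac14,1)$ and we use case (P). We write $\mathcal H$ for the Cameron–Martin space of $B$ on $[0,1]$.

**DEFINITION 5.1.** A *method with $n$ measurements* observes $\ell_1(B),\dots,\ell_n(B)$ and returns a measurable function of these numbers. Each $\ell_k$ is a continuous linear functional on $C([0,1];\mathbb R^d)$, chosen measurably from the preceding observations. For a real random variable $G\in L^2$, let $e_n(G)$ be the infimum of the $L^2$ distance from $G$ to the output of such a method.

Point values and Fourier, wavelet or Karhunen–Loève coefficients are all allowed. Clearly $|e_n(G)-e_n(G')|\le\|G-G'\|_2$.

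### 5.1. *Quadratic functionals*

Let $S$ be a symmetric Hilbert–Schmidt operator on $\mathcal H$. Denote its positive and negative eigenvalues by $\pm\lambda_k^\pm$, where each sequence $\lambda_k^\pm$ is nonincreasing and completed by zeros. Put
$$\tau_n(S)=\sqrt2\,\inf_\Pi\|\Pi S\Pi\|_{HS},$$
the infimum being over orthogonal projections of corank at most $n$. Then $\tau_n$ is Lipschitz for the Hilbert–Schmidt norm. Intersecting the ranges of two projections shows that

$$\tau_{n+n'}(S+S')\le\tau_n(S)+\tau_{n'}(S').\tag{5.1}$$

**LEMMA 5.2.**

1. *One has $\tau_n(S)^2=2\sum_{k>n}\big((\lambda_k^+)^2+(\lambda_k^-)^2\big)$.*
2. *Let $\mathcal D$ consist of $n_0$ fixed measurements. Let $G=G_0+q(B)\in L^2$, where $q$ is a quadratic form in the values at finitely many fixed times. Suppose that $G_0$ and the coefficients of $q$ are measurable functions of $\mathcal D$. If $S$ is the random operator representing $q$ on $\mathcal H$, then*
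$$e_n(G)\ge\|\tau_{n+n_0}(S)\|_2,\qquad e_{n+n_0+1}(G)\le\|\tau_n(S)\|_2.$$

PROOF. 1. The min–max principle gives $\lambda_k^\pm(\Pi S\Pi)\ge\lambda^\pm_{k+n}(S)$, which is one inequality. For the other, let $h_k^\pm$ be orthonormal eigenvectors and impose the $n$ conditions

$$\sqrt{\lambda_k^+}\,\langle h_k^+,h\rangle=\sqrt{\lambda_k^-}\,\langle h_k^-,h\rangle,\qquad k\le n.\tag{5.2}$$

On this subspace, the terms with $k\le n$ cancel in $\langle Sh,h\rangle$.

2. Conditionally on the observations of any method, $B=\mu+\beta$. Here $\mu$ is a function of the observations, and $\beta$ is centered Gaussian with Cameron–Martin space $\mathcal H\cap\bigcap_k\ker\ell_k$. This follows from ordinary Gaussian conditioning by induction on the number of measurements; see [27, Chapter 6]. Let $\Pi$ be the projection onto that space.

If the observations include $\mathcal D$, then $q$ is known, and the conditional variance of $G$ is
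$$\operatorname{Var}\big(2q(\mu,\beta)\big)+2\|\Pi S\Pi\|^2_{HS}.$$
Appending $\mathcal D$ to an arbitrary method gives the lower bound.

For the upper bound, measure $\mathcal D$, and then the $n$ functionals defined by (5.2). These are combinations of finitely many point values and can be chosen measurably. Finally, measure $q(\mu,B)$. In the identity
$$q(B)=2q(\mu,B)-q(\mu)+q(\beta),$$
only $q(\beta)$ is now unknown. Replace it by its mean given the first $n_0+n$ observations. The conditional mean square error is $2\|\Pi S\Pi\|^2_{HS}\le\tau_n(S)^2$. □

### 5.2. *Spectrum of a weighted area*

For a function $\omega$ on $[0,1]$ with values in the real antisymmetric $d\times d$ matrices, let $|\omega|=(\omega^{\mathsf T}\omega)^{1/2}$ and
$$\Lambda(\omega)=\frac{c_\alpha}{\sqrt{4\alpha-1}}\Big(\frac1{2\pi}\int_0^1\operatorname{tr}|\omega_t|^{1/(2\alpha)}dt\Big)^{2\alpha},\qquad q_\omega(h)=\frac12\int_0^1\langle h_t,\omega_t\dot h_t\rangle\,dt.$$
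Since $1/(2\alpha)<2$, $\Lambda$ is continuous on $L^2([0,1])$ and $\Lambda(\omega)\le C|\omega|_{L^2}$.

We use the Weyl law of Birman and Solomyak, in the form given in [24, Theorem 6.1]. Let $P$ be a self-adjoint classical pseudodifferential operator of order $-\nu<0$ on $\mathbb T=\mathbb R/\mathbb Z$, with matrix principal symbol $\mathsf p$. Then

$$\lim_{k\to\infty}k^\nu\lambda_k^\pm(P)=\Big(\frac1{2\pi}\int_{\mathbb T}\sum_{\xi=\pm1}\operatorname{tr}\big(\mathsf p(t,\xi)_\pm\big)^{1/\nu}dt\Big)^\nu,\tag{5.3}$$

where $\mathsf p_\pm$ are the positive and negative parts of $\mathsf p$. No ellipticity is required.

**LEMMA 5.3.** *Let $\omega$ be deterministic, smooth and compactly supported in $(0,1)$.*

1. *As $k\to\infty$, $q_\omega(B(\varepsilon_k))$ converges in $L^2$ to a second-chaos variable $Q_\omega$ which does not depend on $\varepsilon$. In $L^2$,*
$$Q_\omega-q_\omega(B(\varepsilon))=\sum_{1\le i<j}\int_0^1\omega^{ij}dM^{ij}(\varepsilon)+O(\varepsilon^{\alpha+1/2}).$$
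2. *The kernel $S_\omega$ of $Q_\omega$ satisfies $n^r\tau_n(S_\omega)\to\Lambda(\omega)$.*

PROOF. 1. An integration by parts gives
$$\partial_\theta q_\omega(X)=\sum_{1\le i<j}\int_0^1\omega^{ij}dA^{ij}-\frac12\int_0^1\langle X,\dot\omega Z\rangle\,dt.$$
The diagonal of $\dot\omega$ vanishes, so the last term is $O(\varepsilon^{\alpha+1/2})$ by conditioning and (1.3). Summing over scales proves the convergence and the formula.

The kernels converge in Hilbert–Schmidt norm. Hence $\langle S_\omega h,h\rangle=q_\omega(h)$ for every $h\in\mathcal H$ which is smooth on $(0,1)$. Such $h$ are dense, since they include the images of test functions under the covariance operator $\mathcal C_B$ of $B$. So $S_\omega$ does not depend on $\varepsilon$.

2. Choose smooth functions $\chi,\hat\chi$ on $\mathbb T$ with $\chi^2+\hat\chi^2=1$, such that $\chi$ is supported in $(0,1)$ and equals $1$ near the support of $\omega$. Define $\mathcal T:\mathcal H\oplus L^2(\mathbb T;\mathbb R^d)\to L^2(\mathbb T;\mathbb R^d)$ by
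$$\mathcal T(h,\phi)=\chi h+\sqrt{c_\alpha}\,\hat\chi(1-\partial^2)^{-(1+2\alpha)/4}\phi.$$
Then
$$\mathcal C:=\mathcal T\mathcal T^*=\chi\,\mathcal C_B\,\chi+c_\alpha\hat\chi(1-\partial^2)^{-1/2-\alpha}\hat\chi.$$

On $(0,1)^2$, the kernel of $\mathcal C_B$ is $-\frac12|t-s|^{2\alpha}$ plus a smooth function. Away from $0$, the Fourier transform of $-\frac12|t|^{2\alpha}$ is $c_\alpha|\xi|^{-1-2\alpha}$. Thus $\mathcal C$ is a nonnegative elliptic classical operator with this principal symbol.

It is also injective. Indeed, $\mathcal C\phi=0$ forces $\hat\chi\phi=0$ and $\int\langle\chi\phi,B\rangle\,dt=0$ a.s., and the latter implies $\chi\phi=0$. By Seeley's theorem [25], $\mathcal C^{1/2}$ is classical, with principal symbol $\sqrt{c_\alpha}\,|\xi|^{-1/2-\alpha}$. The polar decomposition reads $\mathcal T=\mathcal C^{1/2}\mathcal U$, with $\mathcal U\mathcal U^*=I$.

Put $\mathcal Q=\frac14(\omega\partial+\partial\omega)$. Since $\mathcal T(h,\phi)=h$ near the support of $\omega$, we have $q_\omega(h)=\langle\mathcal Q\mathcal T(h,\phi),\mathcal T(h,\phi)\rangle$ for smooth $h$ and $\phi$. By density,
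$$S_\omega\oplus0=\mathcal U^*P\,\mathcal U,\qquad P=\mathcal C^{1/2}\mathcal Q\,\mathcal C^{1/2}.$$
So $S_\omega$ and $P$ have the same nonzero eigenvalues. The operator $P$ has order $-2\alpha$ and principal symbol $\frac12c_\alpha\,i\xi|\xi|^{-1-2\alpha}\omega_t$. By (5.3),
$$k^{2\alpha}\lambda_k^\pm(S_\omega)\to\frac{c_\alpha}2\Big(\frac1{2\pi}\int_0^1\operatorname{tr}|\omega_t|^{1/(2\alpha)}dt\Big)^{2\alpha}.$$
Lemma 5.2(1) completes the proof. □

### 5.3. *The minimal error*

**THEOREM 5.4.** *Let $\frac14<\alpha<1$, and let $\Omega_t$ be the random antisymmetric matrix*
$$\Omega^{ij}_t=Df(Y_1)\,J_1J_t^{-1}[V_i,V_j](Y_t),\qquad1\le i,j\le d.$$
*Then*
$$\lim_{n\to\infty}n^{2\alpha-1/2}\,e_n(f(Y_1))=\frac{\Gamma(2\alpha+1)\sin\pi\alpha}{\sqrt{4\alpha-1}}\left(\mathbb E\Big[\Big(\frac1{2\pi}\int_0^1\operatorname{tr}|\Omega_t|^{1/(2\alpha)}dt\Big)^{4\alpha}\Big]\right)^{1/2}.$$

PROOF. The right-hand side is $\|\Lambda(\Omega)\|_2$. Fix $\delta>0$ and $\eta\in(0,1)$.

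*Reduction to a quadratic functional.* By Proposition 2.3,
$$f(Y_1)-f(Y(\varepsilon)_1)=Df(Y_1)(Y_1-Y(\varepsilon)_1)+O(\varepsilon^{2r})\quad\text{in }L^2.$$
Take $L$ large in (2.3). The process $Df(Y_1)J_1G^{L,ij}$ is close to $\Omega^{ij}$, and is a finite sum of random variables times indicator functions of intervals. Approximate each random variable in $L^4$ by a bounded function of $(B_{k/N_0})_{k\le N_0}$, with $N_0$ a large power of $2$. Approximate each indicator in $L^2([0,1])$ by a smooth function with compact support in $(0,1)$.

By Hölder's inequality and (2.2), we obtain a finite sum $\omega=\sum_l\zeta_l\omega_l$ with the following properties. The $\omega_l$ are as in Lemma 5.3, the $\zeta_l$ are bounded functions of $(B_{k/N_0})_{k\le N_0}$, and
$$\big\|\,|\omega-\Omega|_{L^2}\big\|_2\le\delta,\qquad\limsup_{\varepsilon\to0}\varepsilon^{-r}\Big\|f(Y_1)-f(Y(\varepsilon)_1)-\sum_{i<j}\int_0^1\omega^{ij}dM^{ij}(\varepsilon)\Big\|_2\le\delta.$$

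Define $Q_\omega$ and $S_\omega$ by linearity. For $N$ a multiple of $N_0$, set
$$G_N=f(Y(1/N)_1)-q_\omega(B(1/N))+Q_\omega.$$
By Lemma 5.3(1),

$$\limsup_{N\to\infty}N^r\|f(Y_1)-G_N\|_2\le\delta.\tag{5.4}$$

*Estimation of $e_n(G_N)$.* The first two terms of $G_N$, and $\omega$ itself, are functions of the $dN$ numbers $B^i_{k/N}$. Lemma 5.2(2) therefore applies if $Q_\omega$ is replaced by $q_\omega(B(2^{-k}/N))$. Let $k\to\infty$ and use the Lipschitz properties of $e_n$ and $\tau_n$. For $n>dN$ we get

$$\|\tau_{n+dN}(S_\omega)\|_2\le e_n(G_N)\le\|\tau_{n-dN-1}(S_\omega)\|_2.\tag{5.5}$$

By Lemma 5.3(2), $n^r\tau_n(S_\omega)\to\Lambda(\omega)$ for every value of the $\zeta_l$. By (5.1), this sequence is bounded by a deterministic constant. Hence $n^r\|\tau_n(S_\omega)\|_2\to\|\Lambda(\omega)\|_2$.

*Conclusion.* Choose $N=N(n)$ with $dN/n\to\eta$. By (5.4) and (5.5), every limit point of $n^re_n(f(Y_1))$ lies between
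$$(1+\eta)^{-r}\|\Lambda(\omega)\|_2-\delta(d/\eta)^r\qquad\text{and}\qquad(1-\eta)^{-r}\|\Lambda(\omega)\|_2+\delta(d/\eta)^r.$$
Let $\delta\to0$. Then $\|\Lambda(\omega)\|_2\to\|\Lambda(\Omega)\|_2$, by the continuity and linear growth of $\Lambda$. Finally let $\eta\to0$. □

REMARK. The limit in Theorem 5.4 is positive for at least one coordinate function $f$, unless all the brackets $V_{ij}$, $i,j\ge1$, vanish along $Y$. Since $Y(1/N)_1$ uses only $dN$ measurements, this proves that $\sigma>0$ in case (P). It also shows that, outside this degenerate situation, linear interpolation and the scheme of Corollary 3.3 are optimal up to a constant factor among all methods with linear measurements, for every $\alpha\in(\frac14,1)$.
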